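\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}

\newcommand\cO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\kk{\mathbf{k}}
\newcommand\eps{\varepsilon}
\newcommand\ch{\operatorname{char}}
\newcommand\im{\operatorname{im}}

\begin{document}

\title[An Explicit Very Free Curve]{An Explicit Very Free Curve on a Fano Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhu that a general Fano complete intersection is separably rationally connected in every characteristic. One formula with integer coefficients defines a complete intersection on which a rational normal curve is very free, and this is checked by listing monomials. A perturbation of the formula proves the logarithmic version of the theorem.
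\end{abstract}
\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background and main results}

We work over an algebraically closed field $\kk$ of any characteristic.

\begin{definition}[{\cite[IV.3]{Kollar}}]
A morphism $f:\PP^1\to X$ to the smooth locus of $X$ is \emph{very free} if $f^*T_X$ is ample. A smooth projective variety which carries such a curve is \emph{separably rationally connected} (SRC).
\end{definition}

In characteristic zero every smooth Fano variety is SRC \cite{Campana, KMM}. Koll\'ar asked whether this persists in positive characteristic, and a recent preprint of Waldron and Witaszek \cite{WW} gives a counterexample in characteristic two. Our subject is the following positive result.

\begin{thm}[{\cite[Theorem 1.4]{CZ}}]\label{thm:fano}
A general Fano complete intersection in $\PP^n_{\kk}$ is SRC.
\end{thm}

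The case of hypersurfaces is due to Zhu \cite{Zhu}. We know of three proofs of the full statement.
\begin{enumerate}
\item Chen and Zhu \cite{CZ} argue by induction. They degenerate the variety to a union of two log Fano varieties, and then glue and smooth stable log maps.
\item Tian \cite{Tian} shows, in dimension at least three, that a free curve is enough. He uses a subsheaf of $T_X$ constructed by Shen, the Grothendieck--Lefschetz theorem, and a vanishing theorem for twisted differential forms. A free line or conic has to be produced separately.
\item Coskun and Riedl \cite{CR} compute normal bundles of rational normal curves $C$, and obtain finer results on splitting types and degrees. Their argument is short when all equations have degree $d\geq 3$, because every map $N_{C/\PP^n}\to \cO_{\PP^n}(d)|_C$ then comes from an equation. This fails for $d=2$, and the general case needs a separate study of quadrics and a degeneration. Coskun and Smith \cite{CS} streamline and extend the case $d\ge 3$.
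\end{enumerate}

Our proof is closest to the third one. The use of a rational normal curve and the description of its normal bundle by the quadrics $x_{i-1}x_{i+1}-x_i^2$ come from \cite[Section 2]{CR}; see also \cite{Mioranci} for explicit hypersurfaces through this curve. The coordinates of Lemma \ref{lem:normal}, and the idea of proving surjectivity with consecutive runs of monomials, appear in \cite[Section 2]{CS}.

What we add is formula (\ref{equ:F}), in which two consecutive equations share one variable. It treats quadrics and equations of higher degree alike, and the computation does not depend on the characteristic. No induction, reducible curve or stability argument is needed. The whole proof of Theorem \ref{thm:fano} consists of Sections \ref{ss:proof} and \ref{sec:fano}.

The same formula gives the logarithmic companion of Theorem \ref{thm:fano}. The terms are recalled in Section \ref{ss:pairs}.

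\begin{thm}[{\cite[Theorem 1.7]{CZ}}]\label{thm:log}
A general log Fano complete intersection $(X,D)$ in $\PP^n_{\kk}$ with tame boundary is separably $\A^1$-connected.
\end{thm}

Tameness cannot be omitted, see Remark \ref{rem:wild}.

\subsection{Log Fano pairs and $\A^1$-curves}\label{ss:pairs}

Fix integers $d_1,\dots,d_l\geq 1$ and $b\geq 0$ with $l<n$ and
\[
b+d_1+\cdots+d_l\leq n .
\]
Let $F_1,\dots,F_l$ be forms of degrees $d_1,\dots,d_l$ on $\PP^n$, and let $X$ be their zero scheme. Theorem \ref{thm:fano} concerns the case $b=0$. If $b\geq 1$, we also take a form $G$ of degree $b$ and put $D=X\cap\{G=0\}$. For general forms, $X$ and $D$ are smooth by Bertini's theorem, and $(X,D)$ is a \emph{log Fano complete intersection}. Its boundary is \emph{tame} if $b\neq 0$ in $\kk$.

\begin{definition}
A \emph{very free $\A^1$-curve} on a smooth pair $(X,D)$ is a morphism $f:\PP^1\to X$ such that $f^{-1}(D)$ is a single point as a set and $f^*T_X(-\log D)$ is ample. If one exists, then $(X,D)$ is \emph{separably $\A^1$-connected}.
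\end{definition}

Such an $f$ respects the divisorial log structures, so it is a very free $\A^1$-curve in the sense of \cite{CZ}. We make no other use of log structures.

\subsection{Proof of Theorems \ref{thm:fano} and \ref{thm:log}}\label{ss:proof}

\begin{notation}
Let $[s:t]$ be coordinates on $\PP^1$. The sheaves $\cO(m)$ and all twists without a subscript are taken on $\PP^1$. Setting $s=1$, we view $H^0(\cO(m))$ as the polynomials in $t$ of degree at most $m$. A vector bundle $E$ on $\PP^1$ is ample if and only if $H^1(E(-2))=0$.

Let $f=(f_0,\dots,f_n)$ be binary forms of degree $e\geq 2$ without a common zero. A form $F$ of degree $d$ on $\PP^n$ has a differential along $f$,
\[
dF:\cO(e)^{\oplus(n+1)}\to\cO(ed),\qquad u\mapsto \sum_i (\partial_iF)(f)\,u_i .
\]
If $f$ embeds $\PP^1$ as a curve $C$, then $N=N_{C/\PP^n}$ is a quotient of $\cO(e)^{\oplus(n+1)}$ by the Euler sequence. If moreover $F$ vanishes on $C$, then $dF$ factors through $N$.
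\end{notation}

First, each theorem reduces to finding one example in which a linear map is surjective. The example may be singular away from the curve.

\begin{obs}[See Propositions \ref{prop:general} and \ref{prop:general-log}]\label{obs}\hfill
\begin{enumerate}
\item For Theorem \ref{thm:fano}, it suffices to find $F_1,\dots,F_l$ vanishing on a smooth rational curve $C$ such that the following map is surjective:
\begin{equation}\label{equ:test}
(dF_j)_j:\ H^0(N(-2))\longrightarrow \bigoplus_j H^0(\cO(ed_j-2)).
\end{equation}
\item For Theorem \ref{thm:log}, it suffices to find $G,F_1,\dots,F_l$ and $f$, with $G(f)\in\kk\, s^{eb}$ and all $F_j(f)=0$, such that $(dG,dF_1,\dots,dF_l)$ induces a surjection
\begin{equation}\label{equ:test-log}
H^0(\cO(e-2))^{\oplus(n+1)}\longrightarrow H^0(\cO(eb-2))\oplus\bigoplus_j H^0(\cO(ed_j-2)).
\end{equation}
\end{enumerate}
\end{obs}

Second, given an example, adjoin a new coordinate $z$ which vanishes on the curve. This adds a summand $H^0(\cO(e-2))$ to the source of either map. The map stays surjective, whether or not we adjoin $z$ to the list of equations $F_j$. So we may assume that
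\begin{equation}\label{equ:extremal}
d_j\geq 2\ \text{ for all } j,\qquad b+d_1+\cdots+d_l=n .
\end{equation}
If now $l=0$ and $b\leq 1$, then the original $X$ is a projective space and $D$ is absent or a hyperplane. A general line settles these cases, since for a hyperplane $T_X(-\log D)$ is a sum of copies of $\cO_X(1)$.

Finally, in all other cases the examples are supplied by Proposition \ref{prop:monomials} for $b=0$, and by Proposition \ref{prop:boundary} for $b\geq1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Very free rational normal curves}\label{sec:fano}

\subsection{The normal bundle}

Let $2\leq e\leq n$. Name the coordinates of $\PP^n$ as $x_0,\dots,x_e,y_1,\dots,y_{n-e}$, and let $C$ be the image of
\[
f=(s^e,s^{e-1}t,\dots,t^e,0,\dots,0).
\]
Write a local section of $\cO(e)^{\oplus(n+1)}$ as $(u_0,\dots,u_e,v_1,\dots,v_{n-e})$. For $1\leq i\leq e-1$ put
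\[
q_i=x_{i-1}x_{i+1}-x_i^2,\qquad w_i=t^2u_{i-1}-2st\,u_i+s^2u_{i+1}.
\]
The quadric $q_i$ vanishes on $C$, and $dq_i=t^{i-1}w_i$ when $s=1$. The next lemma is known \cite{CR, CS}.

\begin{lemma}\label{lem:normal}
The $w_i$ and $v_j$ define an isomorphism
\[
N\cong\cO(e+2)^{\oplus(e-1)}\oplus\cO(e)^{\oplus(n-e)} .
\]
\end{lemma}

\begin{proof}
The map $(u,v)\mapsto(w,v)$ is surjective at every point: where $s\neq0$ solve successively for $u_2,\dots,u_e$, and where $t\neq0$ solve for $u_{e-2},\dots,u_0$. It kills $f$ and $\partial f/\partial t$, which generically span the kernel of $\cO(e)^{\oplus(n+1)}\to N$. So it induces a surjection from $N$ onto a bundle of the same rank.
\end{proof}

Thus a section of $N(-2)$ is a free choice of polynomials $w_i$ of degree at most $e$ and $v_j$ of degree at most $e-2$.

\subsection{The equations}

For $a\geq 0$ and $d\geq 1$ with $a+d\leq e$, consider the form of degree $d$
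\[
Q_{a,d}=\sum_{r=0}^{d-2}x_0^{d-2-r}x_e^{r}\,q_{a+r+1},
\]
where $Q_{a,1}=0$. It vanishes on $C$, and
\[
dQ_{a,d}=t^a\bigl(w_{a+1}+t^{e+1}w_{a+2}+\cdots+t^{(e+1)(d-2)}w_{a+d-1}\bigr).
\]
Each $w_i$ has $e+1$ coefficients. Hence, as $w_{a+1},\dots,w_{a+d-1}$ vary,
\begin{equation}\label{equ:run}
dQ_{a,d}\ \text{ ranges over the span of the } t^m \text{ with } a\leq m<a+(e+1)(d-1).
\end{equation}

\begin{construction}\label{cons}
Assume (\ref{equ:extremal}) and $l\geq1$. For Theorem \ref{thm:fano} only $b=0$ is needed. Put
\[
a_0=b,\qquad a_j=a_{j-1}+d_j-1,\qquad e=a_l+1 .
\]
Then $n-e=l-1$. With the convention $y_0=y_l=0$, define for $1\leq j\leq l$
\begin{equation}\label{equ:F}
\boxed{\,F_j=x_0^{d_j-1}\,y_{j-1}+Q_{a_{j-1},\,d_j}+x_e^{d_j-1}\,y_j\,}.
\end{equation}
\end{construction}

These forms vanish on $C$, and with $v_0=v_l=0$ we have
\[
dF_j=v_{j-1}+dQ_{a_{j-1},\,d_j}+t^{e(d_j-1)}v_j .
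\]
The target of (\ref{equ:test}) has a basis of monomials $t^m\eps_j$ with $0\leq m\leq ed_j-2$, where $\eps_j$ marks the $j$-th summand.

\begin{proposition}\label{prop:monomials}
For the forms (\ref{equ:F}), the image of (\ref{equ:test}) contains all basis monomials other than the $t^m\eps_1$ with $m<b$. In particular, (\ref{equ:test}) is surjective if $b=0$.
\end{proposition}

\begin{proof}
The $w_i$ with $a_{j-1}<i\leq a_j$ occur in $dF_j$ only. By (\ref{equ:run}), the image therefore contains
\[
R_j=\bigl\langle\, t^m\eps_j \ :\ a_{j-1}\leq m<e(d_j-1)+a_j \,\bigr\rangle\qquad(1\le j\le l).
\]
Since $a_0=b$ and $a_l=e-1$, the monomials still to be reached are, for $1\leq j\leq l-1$,
\[
t^m\eps_{j+1}\quad(0\leq m<a_j)\qquad\text{and}\qquad t^{e(d_j-1)+m}\eps_j\quad(a_j\leq m\leq e-2).
\]
Take $v_j=t^m$ with $0\leq m\leq e-2$, and set all other coordinates to zero. The image of this section is
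\[
t^{e(d_j-1)+m}\eps_j+t^m\eps_{j+1}.
\]
If $m<a_j$, the first term lies in $R_j$, and we obtain the second. If $m\geq a_j$, the second term lies in $R_{j+1}$, and we obtain the first.
\end{proof}

\subsection{From the example to a general complete intersection}\label{ss:deform}

The remaining step is standard, compare \cite[IV.3.11]{Kollar}. We prove it in a form that also serves in the logarithmic case.

Fix $e$ and a list of degrees. Let $S$ be the vector space of tuples $\vec F$ of forms of these degrees on $\PP^n$. Let $M\subset H^0(\cO(e))^{\oplus(n+1)}$ be the open set of tuples without a common zero, and let $T$ be the direct sum of the spaces $H^0(\cO(ed))$ for $d$ in the list. Consider
\[
\Psi:S\times M\to S\times T,\qquad (\vec F,f)\mapsto(\vec F,\vec F(f)).
\]

\begin{lemma}\label{lem:open}
Suppose that $d\vec F$ is a surjection of vector bundles along $f$, and that its kernel $K$ has $H^1(K)=0$. Then $\Psi$ is an open map on a neighbourhood of $(\vec F,f)$.
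\end{lemma}

\begin{proof}
The differential of $\Psi$ is block triangular, with the identity of $S$ and $H^0(d\vec F)$ on the diagonal. It is surjective because $H^1(K)=0$. So $\Psi$ is smooth near $(\vec F,f)$.
\end{proof}

\begin{proposition}\label{prop:general}
In the situation of Observation \ref{obs}(1), a general complete intersection of type $(d_1,\dots,d_l)$ in $\PP^n$ is SRC.
\end{proposition}

\begin{proof}
The bundles $\cO(ed_j-2)$ are globally generated, so $d\vec F:N\to\bigoplus_j\cO(ed_j)$ is surjective. By the Jacobian criterion $X$ is smooth of codimension $l$ along $C$, and the kernel of this map is $N_{C/X}$. Since (\ref{equ:test}) is surjective and $H^1(N(-2))=0$, we get $H^1(N_{C/X}(-2))=0$. Thus $N_{C/X}$ is ample, and so is its extension $T_X|_C$ by $T_C=\cO(2)$.

The kernel $K$ of $d\vec F$ on $\cO(e)^{\oplus(n+1)}$ satisfies $K/\cO f=T_X|_C$. Hence $H^1(K)=0$, and Lemma \ref{lem:open} applies. It shows that the projection $\Psi^{-1}(S\times0)\to S$ is open near our example. On $\Psi^{-1}(S\times 0)$ it is an open condition that $d\vec F$ be surjective with $K/\cO f$ ample, and this condition says that $f$ is very free. So the tuples $\vec F$ whose zero scheme carries a very free curve contain a nonempty open subset of $S$.
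\end{proof}

This completes the proof of Theorem \ref{thm:fano}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Very free $\A^1$-curves}\label{sec:log}

In this section $b\geq1$.

\subsection{Reduction to one example}

The following description is contained in \cite[Lemma 2.1]{CZ}. Here is a direct proof.

\begin{lemma}\label{lem:log-tangent}
If $(X,D)$ is a smooth pair as in Section \ref{ss:pairs} with tame boundary, then $T_X(-\log D)$ is isomorphic to the kernel of the Jacobian map
\[
(dG,d\vec F):\ \cO_X(1)^{\oplus(n+1)}\to\cO_X(b)\oplus\bigoplus_j\cO_X(d_j).
\]
\end{lemma}

\begin{proof}
We have $T_X=\ker(d\vec F)/\cO_X\xi$, where $\xi$ is the Euler section. A local section $u$ of $\ker(d\vec F)$ gives a vector field tangent to $D$ exactly when $G$ divides $dG(u)$. These sections form a sheaf $\mathcal E$ with $\mathcal E/\cO_X\xi=T_X(-\log D)$. The map
\[
\rho:\mathcal E\to\cO_X,\qquad u\mapsto dG(u)/G
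\]
sends $\xi$ to the unit $b$. Hence $\mathcal E=\cO_X\xi\oplus\ker\rho$.
\end{proof}

\begin{remark}\label{rem:wild}
If $\ch\kk$ divides $b$, then $\rho$ descends to $T_X(-\log D)$. It is the logarithmic form $dG/G$, which has residue $1$ and so vanishes nowhere on $D$. On any curve meeting $D$, the bundle $T_X(-\log D)$ thus has a nonzero map to the trivial line bundle and is not ample. So the answer to \cite[Question 1.8]{CZ}, whether tameness can be dropped, is no.
\end{remark}

\begin{proposition}\label{prop:general-log}
Assume $b\neq 0$ in $\kk$. In the situation of Observation \ref{obs}(2), a general pair $(X,D)$ of the given degrees is separably $\A^1$-connected.
\end{proposition}

\begin{proof}
Use the map $\Psi$ for the list $(b,d_1,\dots,d_l)$. Let $U\subset S\times M$ be the open set on which (\ref{equ:test-log}) is surjective. At each point of $U$, as in the proof of Proposition \ref{prop:general}, the bundle map $(dG,d\vec F)$ is surjective and its kernel $K$ is ample. By Lemma \ref{lem:open}, $\Psi(U)$ is open.

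By assumption $\Psi(U)$ meets the affine space $S\times\kk\,(s^{eb},0,\dots,0)$, so it contains a dense open subset of that space. Therefore, for general $(G,\vec F)$, there are $\mu\neq0$ and $f$ with $(G,\vec F,f)\in U$ and
\[
G(f)=\mu s^{eb},\qquad \vec F(f)=0 .
\]
The curve $f$ lies on $X$ and meets $D$ exactly at $s=0$. As the Jacobian map is surjective along $f$, Lemma \ref{lem:log-tangent} gives $f^*T_X(-\log D)\cong K$, which is ample.
\end{proof}

\subsection{The equation of the boundary}

We return to the rational normal curve $f$ of Section \ref{sec:fano}. For $b\leq e$, define vectors $\alpha,\beta,\gamma$ with entries indexed by $0\leq i\leq e$:
\[
\alpha_i=\begin{cases}(b-i)\,t^i & i<b,\\ 0& i\geq b,\end{cases}
\qquad
\beta_i=\begin{cases}0& i\leq b,\\ (i-b)\,t^{i-b-1} & i>b,\end{cases}
\qquad
\gamma_i=i\,t^{i-1}.
\]
Second differences of a linear function vanish, so all three satisfy $w_i=0$ for $i\neq b$.

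\begin{lemma}\label{lem:tame}
Assume $b\leq e$ and $b\neq0$ in $\kk$. Then any polynomials $w_i$ of degree at most $e$, prescribed for $1\le i\le e-1$ with $i\neq b$, come from some $u\in H^0(\cO(e-2))^{\oplus(e+1)}$.
\end{lemma}

\begin{proof}
Let $E\subset\cO(e)^{\oplus(e+1)}$ be the kernel of the surjective bundle map $(w_i)_{i\neq b}$. We must show that $H^1(E(-2))=0$. The rank of $E$ is $3$ if $b<e$. It is $2$ if $b=e$, and in that case we discard $\beta$. The vectors $\alpha,\beta,\gamma$ have entries of degree less than $e$, so they are sections of $E(-1)$. They are generically independent, because $\alpha$ and $\beta$ are nonzero with disjoint supports avoiding the index $b$, while $\gamma_b=b\,t^{b-1}\neq0$. Hence $E(-1)$ has no negative summand.
\end{proof}

\begin{proposition}\label{prop:boundary}
Assume (\ref{equ:extremal}), $b\neq0$ in $\kk$, and $(l,b)\neq(0,1)$. Then an example as in Observation \ref{obs}(2) exists.
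\end{proposition}

\begin{proof}
If $l=0$, take $e=b=n$ and $G=Q_{0,b}$. Since $(e+1)(b-1)=eb-1$, the claim follows from Lemma \ref{lem:tame} and (\ref{equ:run}).

Let $l\geq1$. Take $e$ and $F_1,\dots,F_l$ from Construction \ref{cons}, and note that $e\geq b+2$. Put
\[
A=\begin{cases}x_e^{b-2}(x_{b-1}x_e-x_bx_{e-1})& b\geq2,\\ x_0& b=1,\end{cases}
\qquad
B=x_0^{d_1-2}(x_0x_{b+1}-x_1x_b).
\]
We claim that for general $\lambda\in\kk$ the forms
\[
G=Q_{0,b}+\lambda A,\qquad F_1+\lambda B,\qquad F_2,\ \dots,\ F_l
\]
give an example. All of them vanish on $C$, except that $G(f)=\lambda s^e$ when $b=1$. Let $V$ and $W$ be the source and target of (\ref{equ:test-log}), and let $\eps_0$ mark the summand of $W$ belonging to $G$. The map is $J_0+\lambda J_1$, where
\[
J_0=dQ_{0,b}\,\eps_0+\sum_{j=1}^l dF_j\,\eps_j,\qquad J_1=dA\,\eps_0+dB\,\eps_1 .
\]
We first show that
\begin{equation}\label{equ:first-order}
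\im J_0+J_1(\ker J_0)=W .
\end{equation}

The differential $dQ_{0,b}$ involves only the $w_i$ with $i<b$. The $dF_j$ involve only the $w_i$ with $i>b$ and the coordinates $v$. By Lemma \ref{lem:tame} all of these can be prescribed freely. So, by (\ref{equ:run}) and Proposition \ref{prop:monomials}, $\im J_0$ contains all basis monomials of $W$ other than
\[
t^{(e+1)(b-1)+m}\eps_0\quad(0\leq m<e-b)\qquad\text{and}\qquad t^m\eps_1\quad(0\leq m<b).
\]
The vectors $t^m\alpha$ for $0\leq m<e-b$ and $t^m\beta$ for $0\leq m<b$ have entries of degree at most $e-2$. Taken with $v=0$, they lie in $\ker J_0$. We have
\[
dB=u_{b+1}-t\,u_b-t^bu_1+t^{b+1}u_0,
\]
and $dA=t^{e(b-1)}u_{b-1}$ on vectors supported in the indices $i<b$. Hence
\begin{align*}
J_1(t^m\alpha)&=t^{(e+1)(b-1)+m}\eps_0+(\text{a multiple of } t^b)\,\eps_1,\\
J_1(t^m\beta)&=dA(t^m\beta)\,\eps_0+t^m\eps_1 .
\end{align*}
Modulo $\im J_0$, the first line supplies the missing monomials in the summand $\eps_0$. The second then supplies those in the summand $\eps_1$. This proves (\ref{equ:first-order}).

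Now choose a splitting $V=V'\oplus\ker J_0$. For $\lambda\neq0$, rescaling $\ker J_0$ by $\lambda^{-1}$ turns $J_0+\lambda J_1$ into
\[
(u',u'')\mapsto J_0u'+J_1u''+\lambda J_1u' .
\]
By (\ref{equ:first-order}) this last map is surjective at $\lambda=0$, and hence for all but finitely many $\lambda$.
\end{proof}

This completes the proof of Theorem \ref{thm:log}.

\end{document}
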